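\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{clm}{Claim}
\newtheorem{prob}{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\DPs}{\mathcal{DP}^*}

\title{DP color functions versus chromatic polynomials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The DP color function $P_{DP}(G,m)$ of a graph $G$ never exceeds its
chromatic polynomial $P(G,m)$. Dong and Yang proved that the two agree for
large $m$, with the trivial cover as the only minimizer, if the edges
outside some spanning tree lie on suitably nested shortest cycles of odd
length. Zhang and Dong later weakened the nesting condition. We give a
short self-contained proof of both results. We attach a cycle length to
each color rather than to the whole cover, and a single estimate then
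handles every negative term of the inclusion-exclusion formula. The proof
works for all $m>|V(G)|\,2^{|E(G)|-1}$. For the same values of $m$, a
similar count gives $P_{DP}(G,m)<P(G,m)$ whenever the shortest cycles
meeting some edge set an odd number of times have even length.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. Throughout, $G$ is a graph with $n$
vertices and $q$ edges, and $[m]=\{1,\dots,m\}$. For an edge $e$ of $G$, we
write $\ell(e)$ for the least length of a cycle through $e$, with
$\ell(e)=\infty$ if there is no such cycle. The words ``odd'' and ``even''
apply to finite values only.

\subsection{Proper coloring and DP coloring}

The chromatic polynomial $P(G,m)$, which goes back to Birkhoff~\cite{Bir},
is the number of mappings $f:V(G)\to[m]$ that give different values to
adjacent vertices. In DP coloring, due to Dvo\v{r}\'ak and
Postle~\cite{DP}, the forbidden pairs of colors may vary from edge to edge.

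An \emph{$m$-fold cover} of $G$ is a pair $\cH=(L,H)$ in which $H$ is a
graph whose vertex set is partitioned into cliques $L(v)$, $v\in V(G)$, of
size $m$. For distinct $u$ and $v$, the edges of $H$ between $L(u)$ and
$L(v)$ form a matching, which is empty unless $uv\in E(G)$. The cover is
\emph{full} if this matching is perfect for every $uv\in E(G)$. An
\emph{$\cH$-coloring} is an independent set of size $n$ in $H$, and
$P_{DP}(G,\cH)$ denotes the number of $\cH$-colorings. Kaul and
Mudrock~\cite{KM} defined the \emph{DP color function} $P_{DP}(G,m)$ as the
least value of $P_{DP}(G,\cH)$ over all $m$-fold covers.

The \emph{trivial} cover has $L(v)=\{(v,j):j\in[m]\}$ and joins $(u,j)$ to
$(v,j)$ for all $uv\in E(G)$ and $j\in[m]$. Denote its graph by $H_0(G,m)$.
This cover has exactly $P(G,m)$ colorings, so $P_{DP}(G,m)\le P(G,m)$.

\subsection{Main results}

Following Dong and Yang~\cite{DY}, write $G\in\DPs$ if, for all
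sufficiently large $m$, every $m$-fold cover $\cH=(L,H)$ with
$H\not\cong H_0(G,m)$ satisfies $P_{DP}(G,\cH)>P(G,m)$. Such a graph has
$P_{DP}(G,m)=P(G,m)$ for all large $m$. Mudrock and Thomason~\cite{MT}
treated graphs with a dominating vertex, and the main theorem of~\cite{DY}
extends their result as follows.

\begin{theo}[{\cite[Theorem 4]{DY}}]\label{th-DY}
Let $T$ be a spanning tree of $G$. Suppose that every edge $e$ outside $T$
has odd $\ell(e)$ and lies on a cycle of length $\ell(e)$ whose other edges
$e'$ outside $T$ all satisfy $\ell(e')<\ell(e)$. Then $G\in\DPs$, and so
$P_{DP}(G,m)=P(G,m)$ for all sufficiently large $m$.
\end{theo}

Zhang and Dong~\cite{ZD} call $G$ \emph{DP-good} if it has a spanning tree
$T$ and a listing $e_1,\dots,e_s$ of the edges outside $T$ such that
\begin{enumerate}
\item[(i)] $\ell(e_1)\le\dots\le\ell(e_s)$, and all these numbers are odd;
\item[(ii)] each $e_i$ lies on a cycle $C_i$ of length $\ell(e_i)$ with
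$E(C_i)\subseteq E(T)\cup\{e_1,\dots,e_i\}$.
\end{enumerate}
They showed that DP-good graphs belong to $\DPs$. This contains
Theorem~\ref{th-DY}, as one sees by listing the edges outside $T$ in
nondecreasing order of $\ell$. Our argument is no longer for the wider
class, so we prove their result, with an explicit bound.

\begin{theo}\label{th-main}
Let $G$ be DP-good and let $m>n2^{q-1}$. Then $P_{DP}(G,\cH)>P(G,m)$ for
every $m$-fold cover $\cH=(L,H)$ of $G$ with $H\not\cong H_0(G,m)$.
\end{theo}

The proofs in~\cite{DY,ZD} expand $P_{DP}(G,\cH)-P(G,m)$ over edge sets,
fix the least value $r$ of $\ell(e)$ among the edges with a nontrivial
matching, and sort the edge sets by their number of components.
In~\cite{DY} this takes twelve claims, three different estimates, a list of
the possible components on $r+1$ vertices, and an induction showing that
$\ell(e)$ is never even on $T$. The proof in~\cite{ZD} builds on several of
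those claims.

We keep the expansion, but replace $r$ by one length $r_j$ for each color
$j$. We also view each term as counting the mappings that fail on a
fundamental cycle of a forest, and we charge each such mapping to a color.
All negative terms then obey one bound, Claim~\ref{cl-even}, and the
sorting, the list and the induction are not needed.

The remaining ingredients are known, and we reprove them. Naming colors
along a spanning tree is from~\cite{KM}. The expansion is
Whitney's~\cite{Whi}, adapted to covers in~\cite{MT,DY}. The fact that a
shortest cycle through an edge has no chord is used in~\cite{DY}.
Claim~\ref{cl-odd} is the argument of \cite[Section 3, Claim 1]{ZD},
applied to all cycle lengths at once.

Dong and Yang also proved that $P_{DP}(G,m)<P(G,m)$ for large $m$ if some
$\ell(e)$ is even \cite[Theorem 1]{DY}. Our method gives this in a stronger
form. For $E_0\subseteq E(G)$, let $\ell(E_0)$ be the least length of a
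cycle having an odd number of edges in $E_0$, or $\infty$ if there is none.
Thus $\ell(\{e\})=\ell(e)$.

\begin{theo}\label{th-even}
If $\ell(E_0)$ is even for some $E_0\subseteq E(G)$, then
$P_{DP}(G,m)<P(G,m)$ for all $m>n2^{q-1}$.
\end{theo}

Zhang and Dong \cite[Theorem 1.5]{ZD} reached this conclusion for large $m$
under the further hypothesis that $E_0$ has an orientation in which every
cycle shorter than $\ell(E_0)$ has as many forward as backward edges of
$E_0$.

Section~\ref{sec-main} proves Theorem~\ref{th-main}, and with it
Theorem~\ref{th-DY}. Section~\ref{sec-even} proves Theorem~\ref{th-even}.

\section{Proof of Theorem~\ref{th-main}}\label{sec-main}

\subsection{Mappings that hit a forest}

Let $\cH=(L,H)$ be a full $m$-fold cover of a graph $G$, with
$L(v)=\{(v,j):j\in[m]\}$. A mapping $f:V(G)\to[m]$ \emph{hits} the edge
$uv$ if $(u,f(u))$ and $(v,f(v))$ are adjacent in $H$, and \emph{misses} it
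otherwise. It hits a set of edges if it hits each of them. The
$\cH$-colorings correspond to the mappings that miss every edge.

For each $A\subseteq E(G)$, choose any maximal acyclic subset $F_A$ of $A$.
The forest $(V(G),F_A)$ has $n-|F_A|$ components. As the matchings are
perfect, any choice of values at one vertex of each component extends to
exactly one mapping that hits $F_A$. Hence:
\begin{enumerate}
\item[(a)] Exactly $m^{n-|F_A|}$ mappings hit $F_A$. For any $u\in V(G)$
and $j\in[m]$, exactly $m^{n-|F_A|-1}$ of them have $f(u)=j$.
\end{enumerate}
Let $D(A)\ge0$ be the number of mappings that hit $F_A$ but miss some edge
of $A$.

\begin{pro}\label{pro-diff}
$\displaystyle P_{DP}(G,\cH)-P(G,m)
=\sum_{|A|\text{ odd}}D(A)-\sum_{|A|\text{ even}}D(A)$.
\end{pro}

\begin{proof}
By (a), exactly $m^{n-|F_A|}-D(A)$ mappings hit $A$, so inclusion-exclusion
gives
\[
P_{DP}(G,\cH)=\sum_{A\subseteq E(G)}(-1)^{|A|}\bigl(m^{n-|F_A|}-D(A)\bigr).
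\]
In the trivial cover, a mapping that hits $F_A$ is constant on each
component of the forest and so hits $A$. The same formula with every $D(A)$
replaced by $0$ therefore gives $P(G,m)$. Now subtract.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

Let $T$, $e_i$ and $C_i$ be as in (i) and (ii). Since
$H\not\cong H_0(G,m)$, we have $q\ge1$, and hence $m>n$. Extend the
matchings of $\cH$ to perfect ones, obtaining a full cover $(L,H^*)$; this
creates no new colorings. Working outward from a root of $T$, name the
vertices of each $L(v)$ as $(v,1),\dots,(v,m)$ so that
$(u,j)(v,j)\in E(H^*)$ for all $uv\in E(T)$ and $j\in[m]$.

If $H^*=H_0(G,m)$, then $H$ is a subgraph of $H_0(G,m)$ lacking some edge
$(u,j)(v,j)$. Every proper $m$-coloring then gives an $\cH$-coloring, and
we get one more by assigning $j$ to $u$ and $v$ and distinct other colors
to the remaining vertices. So we may assume that $H=H^*\ne H_0(G,m)$.

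Say that an edge $uv$ \emph{moves} the color $j$ if
$(u,j)(v,j)\notin E(H)$. No edge of $T$ moves a color, and the set $J$ of
colors moved by some edge is nonempty. For $j\in J$, let $i(j)$ be the
least $i$ such that $e_i$ moves $j$, and put
\[
r_j=\ell(e_{i(j)}),\qquad W=\sum_{j\in J}m^{n-r_j}>0.
\]
Condition (i) gives:
\begin{enumerate}
\item[(b)] The number $r_j$ is odd, and every cycle containing an edge that
moves $j$ has length at least $r_j$.
\end{enumerate}
The cycles $C_i$ are distinct, because $e_i$ is the last listed edge on
$C_i$. We may thus choose $F_A=A\setminus\{e_i\}$ when $A=E(C_i)$.

\begin{clm}\label{cl-odd}
$\sum_{|A|\text{ odd}}D(A)\ge W$.
\end{clm}

\begin{proof}
If $i(j)=i$, then by (ii) the only edge of $C_i$ that moves $j$ is $e_i$.
So each of the $m^{n-r_j}$ mappings equal to $j$ on all of $V(C_i)$ hits
$E(C_i)\setminus\{e_i\}$ and misses $e_i$. Hence
$D(E(C_i))\ge\sum_{j:\,i(j)=i}m^{n-r_j}$. Each $C_i$ is odd, and summing
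over $i$ proves the claim.
\end{proof}

\begin{clm}\label{cl-even}
If $|A|$ is even, then $D(A)\le nW/m$.
\end{clm}

\begin{proof}
Let $f$ hit $F_A$ and miss $uv\in A$. Let $C$ be the cycle in
$F_A\cup\{uv\}$, and let $j=f(u)$. Some edge of $C$ moves $j$, for
otherwise $f$ would keep the value $j$ along the path $C-uv$ and would then
hit $uv$. Thus $j\in J$, and (b) gives $|F_A|\ge|E(C)|-1\ge r_j-1$.

Suppose that $|F_A|=r_j-1$. Then $C$ has length $r_j$ and
$F_A=E(C)\setminus\{uv\}$. By the maximality of $F_A$, every edge of $A$
has both ends on $C$. But $C$ has no chord, since a chord would put every
edge of $C$ on a shorter cycle, contrary to (b). So $A=E(C)$ has odd size,
a contradiction.

Thus every mapping counted by $D(A)$ takes, at some vertex $u$, a value
$j\in J$ with $r_j\le|F_A|$. By (a), each such pair $(u,j)$ accounts for at
most $m^{n-r_j-1}$ mappings. Summing over $u$ and $j$ proves the claim.
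\end{proof}

There are $2^{q-1}$ edge sets of even size, so Proposition~\ref{pro-diff}
and the two claims give
\[
P_{DP}(G,\cH)-P(G,m)\ \ge\ W\Bigl(1-\frac{n2^{q-1}}{m}\Bigr)\ >\ 0.
\]
This proves Theorem~\ref{th-main}.\qed

\section{Proof of Theorem~\ref{th-even}}\label{sec-even}

Put $r=\ell(E_0)$, and call a cycle \emph{twisted} if it has an odd number
of edges in $E_0$. Form a full cover $\cH$ from the trivial one by
replacing $(u,1)(v,1)$ and $(u,2)(v,2)$ with $(u,1)(v,2)$ and $(u,2)(v,1)$
for every $uv\in E_0$. The colors $1$ and $2$ are then exchanged across
each edge of $E_0$, and nothing else changes. Hence:
\begin{enumerate}
\item[(c)] A mapping $f$ that hits all edges of a cycle $C$ other than $uv$
misses $uv$ if and only if $C$ is twisted and $f(u)\in\{1,2\}$.
\end{enumerate}
By (a) and (c), a twisted cycle $C_0$ of length $r$ has
$D(E(C_0))=2m^{n-r}$, and $|E(C_0)|$ is even.

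Now let $|A|$ be odd, and let $f$ hit $F_A$ and miss $uv\in A$. By (c), we
have $f(u)\in\{1,2\}$ and the cycle $C$ in $F_A\cup\{uv\}$ is twisted, so
$|F_A|\ge r-1$. If equality held, then $C$ would be a shortest twisted
cycle containing both ends of every edge of $A$. Such a cycle has no chord,
because a chord splits it into two shorter cycles, one of which is twisted.
We would get $A=E(C)$, which has even size. Hence $|F_A|\ge r$, and (a)
gives $D(A)\le 2nm^{n-r-1}$. By Proposition~\ref{pro-diff},
\[
P_{DP}(G,\cH)-P(G,m)\ \le\ 2^{q-1}\cdot2nm^{n-r-1}-2m^{n-r}\ <\ 0
\]
for $m>n2^{q-1}$. This proves Theorem~\ref{th-even}.\qed

\medskip

The factor $2^{q-1}$ comes from bounding each edge set separately, and we
have not tried to reduce it. Kaul, Mudrock, Sharma and Ullyot~\cite{KMSU}
ask about a similar exponential bound in their formula for the DP color
function of a bipartite graph. The corresponding question here is the
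following.

\begin{prob}
What is the least function $M(n)$ such that $P_{DP}(G,m)=P(G,m)$ for every
DP-good graph $G$ with $n$ vertices and every $m\ge M(n)$?
\end{prob}

\end{document}
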